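\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Propagation phenomena for the theta function]{Propagation phenomena and the exact complexity\\ of the Lov\'asz theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of deciding whether the Lov\'asz number of a graph, or Schrijver's refinement of it, equals the stability number. We show that for every fixed stability number $k\geq 3$ this problem is polynomial-time equivalent to the exact feasibility problem for arbitrary semidefinite programs. This answers a question of Laurent and Vargas. For $k=3$ the complement of the graph may be assumed to have maximum degree $4$; by contrast, the problem is easy if either of these two numbers is lowered. The proof uses the propagation of equalities through overlapping singular positive matrices. Moreover, we exhibit graphs whose Lov\'asz number exceeds the stability number by a doubly exponentially small amount, and graphs for which the two numbers agree but every sum-of-squares certificate of this fact involves a prescribed real algebraic number.
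\end{abstract}

\maketitle

\section{\label{Int}Introduction}

The Exactness Problem for the theta function asks whether the Lov\'asz number $\vartheta(G)$ of a given graph $G$ coincides with its stability number $\alpha(G)$. One can approximate $\vartheta(G)$ to within $\varepsilon$ in time polynomial in the size of $G$ and in $\log(1/\varepsilon)$ (\cite{GLS}), and a bounded stability number can be found by inspection. The semidefinite program behind $\vartheta(G)$ is also very well behaved: it is bounded and strictly feasible, and its coefficients are $0$ and $1$. One might therefore expect the comparison to be easy when $\alpha(G)$ is small. In this paper we show that already for $\alpha(G)=3$ it is exactly as hard as semidefinite programming in full generality.

The \textit{Semidefinite Feasibility Problem} (SDF) is the following: given symmetric integer matrices $A_{0},\dots,A_{m}$, written in binary, decide whether
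\begin{equation}
A_{0}+y_{1}A_{1}+\cdots+y_{m}A_{m}\succeq 0\quad\text{for some }y\in\mathbb{R}^{m}. \label{sdf}
\end{equation}
Its complexity in the Turing model is a long-standing problem. Ramana \cite{Ram} proved that SDF is in NP if and only if it is in co-NP. Porkolab and Khachiyan \cite{PoKh} solved it in polynomial time when $m$ or the order of the matrices is fixed, and Tarasov and Vyalyi \cite{TaVy} reduced to it the comparison of numbers given by arithmetic circuits.

Schrijver's number $\vartheta'(G)$ (\cite{Schr}) lies between $\alpha(G)$ and $\vartheta(G)$. It is the bound of order $0$ in the hierarchy of de Klerk and Pasechnik \cite{dKP}, which Baek and Vargas \cite{BaVa} have recently shown to be exact at order $\alpha(G)-1$. Laurent and Vargas \cite{LaVa} studied the graphs of $\vartheta$\textit{-rank} $0$, that is, those with $\vartheta'(G)=\alpha(G)$. For fixed $\alpha(G)$, they reduced the recognition of these graphs in polynomial time to the case of graphs without critical edges. They also observed that recognition amounts to an instance of SDF, and they raised the question of the complexity of this class of instances \cite[Section 1]{LaVa}. Hardness results are available for related problems in which the rank of the solution is constrained (\cite{Pee}, \cite{ELV}), but those problems are not convex. We know of no earlier hardness result for the Exactness Problem with fixed stability number.

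Our method has a parallel in the theory of weighted shifts. Curto and Yoon \cite{CuYo} showed that a single equality between weights of a hyponormal $2$-variable weighted shift can spread over a whole quadrant, because it makes one small positive matrix singular, and that matrix overlaps its neighbors. We use a similar mechanism on a graph, where we are free to choose the pattern of overlaps. We first show that a graph can enforce any system of equations $u+v+w=0$ among unit vectors (Theorem \ref{graph}). We then prove that such equations can copy and add unknown inner products (Theorem \ref{addition}), and hence can express any bounded linear matrix inequality (Theorem \ref{universal}). The main result, Theorem \ref{main}, is the equivalence of the Exactness Problem with SDF, and Proposition \ref{easy} shows that it is optimal. We do not decide whether SDF is in P; the theorem says that this question and the corresponding one for $\vartheta$ have the same answer. Finally, in Section \ref{arith} we obtain unconditional results on the arithmetic of $\vartheta(G)$ and of its certificates.

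Recall that $\alpha(G)$ is the largest size of a set of pairwise nonadjacent vertices of the (finite, simple) graph $G$. Consider the real matrices $P\succeq 0$, indexed by the vertices of $G$, such that
\begin{equation}
P_{ii}=t-1\quad(\text{all }i),\qquad P_{ij}\leq -1\quad(i\neq j\text{ nonadjacent}). \label{theta}
\end{equation}
The least $t$ for which such a matrix exists is $\vartheta'(G)$. If equality is required throughout (\ref{theta}), the least $t$ is $\vartheta(G)$ (\cite{Lov}, \cite{Schr}, \cite{KMS}). Both minima are attained, and $\alpha(G)\leq\vartheta'(G)\leq\vartheta(G)$. Since a multiple of $I$ may be added to $P$, each of the statements $\vartheta(G)\leq q$ and $\vartheta'(G)\leq q$, for rational $q$, is an instance of SDF.

Throughout, vectors belong to a fixed infinite-dimensional real Hilbert space $\mathcal{H}$. A \textit{vector $3$-coloring} of a graph $H$ assigns a unit vector to each vertex so that $\ip{u}{v}\leq-\frac12$ on every edge $uv$; it is \textit{strict} if equality holds on every edge (\cite{KMS}). We use the same letter for a vertex and its vector. Let $\overline{G}$ be the complement of $G$. Writing $\frac12P$ as a Gram matrix, we see that $\vartheta'(G)\leq3$ (resp. $\vartheta(G)\leq 3$) if and only if $\overline{G}$ has a vector $3$-coloring (resp. a strict one). The following well known fact will let us pass from stability number $3$ to larger values.

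\begin{lemma}
\label{isolated}Let $G^{+}$ be obtained from $G$ by adding an isolated vertex. Then each of $\alpha$, $\vartheta'$ and $\vartheta$ is larger by $1$ for $G^{+}$ than for $G$.
\end{lemma}

\begin{proof}
The claim for $\alpha$ is clear. Call the new vertex $0$, and let $P$ satisfy (\ref{theta}) for $G^{+}$, so that $t\geq2$. The matrix with entries
\begin{equation*}
\frac{t-1}{t}\Big(P_{ij}-\frac{P_{0i}P_{0j}}{t-1}\Big)\qquad(i,j\neq0)
\end{equation*}
is positive semidefinite, being a multiple of a Schur complement. Its diagonal entries are at most $t-2$ and its entries at nonadjacent pairs are at most $-1$, with equality throughout in the case of $\vartheta$. After raising the diagonal if necessary, it satisfies (\ref{theta}) for $G$ and $t-1$. Conversely, if $R$ satisfies (\ref{theta}) for $G$ and $t-1$, take $P_{00}:=t-1$, $P_{0i}:=-1$ and $P_{ij}:=(tR_{ij}+1)/(t-1)$.
\end{proof}

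\section{\label{prop}Propagation Phenomena for Weighted Shifts and for Graphs}

In this section we recall two propagation results for weighted shifts, and we then establish their counterpart for graphs. The two results are not used in the proofs.

\begin{proposition}
(One-variable Case) (\cite{Sta}) If a subnormal weighted shift with positive weights $\omega_{0},\omega_{1},\dots$ has two consecutive equal weights, then $\omega_{1}=\omega_{2}=\cdots$.
\end{proposition}

\begin{proposition}
(Two-variable Case) (\cite[Theorem 3.3]{CuYo}) Let $(T_{1},T_{2})$ be a commuting hyponormal $2$-variable weighted shift. Assume that $T_{1}$ is quadratically hyponormal, with weights $\omega_{(i,j)}$, and that $\omega_{(k_{1}+1,k_{2})}=\omega_{(k_{1},k_{2})}$ for some $k_{1},k_{2}\geq1$. Then $\omega_{(i,j)}=\omega_{(1,k_{2})}$ for all $i\geq1$ and $j\geq k_{2}$.
\end{proposition}

The second result rests on the Six-point Test, which attaches a positive $2\times2$ matrix to each lattice point. Equal weights give this matrix a null vector. The null vector yields a new equation, which is passed on to the next lattice point. In a vector $3$-coloring, each triangle plays the same role.

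\begin{lemma}
\label{three}(Three-point Test) For unit vectors $u,v,w$, the following statements are equivalent:\newline
(i) the three pairwise inner products are at most $-\frac12$;\newline
(ii) the three pairwise inner products equal $-\frac12$;\newline
(iii) $u+v+w=0$.
\end{lemma}

\begin{proof}
Under (i), $\|u+v+w\|^{2}\leq3-3=0$. Under (iii), $1=\|u+v\|^{2}=2+2\ip{u}{v}$, and similarly for the other pairs. Clearly (ii) implies (i).
\end{proof}

\begin{definition}
A triple system consists of a finite set $V$ of variables and a nonempty list $\mathcal{T}$ of triples of variables (repetitions are allowed). A solution assigns a unit vector to each variable so that $u+v+w=0$ for every $(u,v,w)\in\mathcal{T}$.
\end{definition}

\begin{theorem}
\label{graph}From a triple system $(V,\mathcal{T})$ one can construct in polynomial time a graph $H$ on $|V|+12|\mathcal{T}|$ vertices, whose vertex set contains $V$, such that\newline
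(i) $H$ has maximum degree $4$, its largest cliques have size $3$, and $V$ is a stable set of $H$;\newline
(ii) every vector $3$-coloring of $H$ is strict;\newline
(iii) the restrictions to $V$ of the vector $3$-colorings of $H$ are precisely the solutions of $(V,\mathcal{T})$.
\end{theorem}

\begin{proof}
Let $v\in V$ occur $r$ times in $\mathcal{T}$, and put $v_{0}:=v$. For $1\leq j\leq r$ introduce four new vertices $a_{j},b_{j},v_{j},\widehat{v}_{j}$. Join $a_{j}$ to $b_{j}$, and join both of them to each of $v_{j-1}$, $v_{j}$ and $\widehat{v}_{j}$ (see Figure \ref{chain}). The vertex $\widehat{v}_{j}$ represents the $j$-th occurrence of $v$. After doing this for every variable, put a triangle on the three occurrence vertices of each triple.

\begin{figure}[th]
\begin{center}
\begin{tikzpicture}[scale=0.95]
\foreach \j in {1,2,3}{
  \coordinate (l) at (3*\j-3,0);
  \coordinate (r) at (3*\j,0);
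  \coordinate (a) at (3*\j-1.5,0.7);
  \coordinate (b) at (3*\j-1.5,-0.7);
  \coordinate (h) at (3*\j-0.6,1.5);
  \draw (l)--(a)--(r)--(b)--(l) (a)--(b) (a)--(h)--(b);
  \draw[fill=white] (a) circle (2pt) node[above left]{\footnotesize $a_{\j}$};
  \draw[fill=white] (b) circle (2pt) node[below]{\footnotesize $b_{\j}$};
  \fill (h) circle (2.3pt) node[above]{\footnotesize $\widehat{v}_{\j}$};
}
\foreach \j in {0,1,2,3}{\fill (3*\j,0) circle (2.3pt) node[below=2pt]{\footnotesize $v_{\j}$};}
\end{tikzpicture}
\end{center}
\caption{The chain attached to a variable with three occurrences (the solid dots receive equal vectors)}
\label{chain}
\end{figure}

Every degree is at most $4$. The neighbors of $a_{j}$ induce a star centered at $b_{j}$, and vice versa, so neither vertex lies in a clique of size $4$. The edges which avoid all the $a_{j}$ and $b_{j}$ form disjoint triangles. This proves (i).

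Every edge lies in a triangle, so Lemma \ref{three} gives (ii). It also gives
\begin{equation*}
v_{j-1}=v_{j}=\widehat{v}_{j}=-(a_{j}+b_{j})
\end{equation*}
in any vector $3$-coloring. Thus the vector $v$ propagates along its chain to all of its occurrences, and the triangles on the occurrence vertices impose the equations of $\mathcal{T}$. Conversely, given a solution, put $v_{j}:=\widehat{v}_{j}:=v$, $a_{j}:=-\frac12v+\frac{\sqrt3}{2}e$ and $b_{j}:=-\frac12v-\frac{\sqrt3}{2}e$, where $e$ is a unit vector orthogonal to $v$. This is a vector $3$-coloring, and (iii) follows.
\end{proof}

\begin{remark}
Chains which copy a color are a classical device for reducing degrees in ordinary $3$-coloring (cf. \cite{GJS}). Null vectors of the matrices in (\ref{theta}) were used in \cite{LaVa} to analyze certificates for particular graphs.
\end{remark}

\section{\label{triple}Propagation in Triple Systems}

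In this section we determine what a triple system can say about inner products. The goal is Theorem \ref{universal}. Its plan, to simulate arithmetic by small geometric configurations, goes back to von Staudt. The difficulty here is that the dimension cannot be restricted. We get around this by forcing every auxiliary vector that we need to control through a singular Gram matrix, and by moving inner products to mutually orthogonal planes before adding them.

\begin{definition}
A relation among unit vectors $u_{1},\dots,u_{n}$ is definable if there is a triple system, with $u_{1},\dots,u_{n}$ among its variables, such that a tuple of unit vectors satisfies the relation if and only if it extends to a solution.
\end{definition}

Definable relations are closed under conjunction, existential quantification and identification of variables. For a conjunction, we take the union of the two systems and keep their auxiliary variables disjoint. We use these operations without further mention.

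\begin{lemma}
\label{negation}The relation $v=-u$ is definable.
\end{lemma}

\begin{proof}
Take twenty variables $w_{ij}$ $(1\leq i,j\leq5$, $i\neq j)$, with $w_{12}=u$ and $w_{21}=v$. For each cyclically ordered triple of distinct indices impose
\begin{equation}
w_{ij}+w_{jk}+w_{ki}=0. \label{cocycle}
\end{equation}
In a solution, the vectors $s_{ij}:=w_{ij}+w_{ji}$ satisfy $s_{ij}=s_{ji}$ and
\begin{equation}
s_{ij}+s_{jk}+s_{ki}=0. \label{sym}
\end{equation}
Fix $i\in\{1,2\}$ and add (\ref{sym}) over the three pairs $\{j,k\}\subset\{3,4,5\}$. Since $s_{34}+s_{45}+s_{53}=0$, we get $s_{i3}+s_{i4}+s_{i5}=0$. Now add (\ref{sym}) over $k=3,4,5$, with $(i,j)=(1,2)$. The result is $3s_{12}=0$, that is, $v=-u$.

Conversely, given $u$, choose a regular simplex $e_{1},\dots,e_{5}$ with edges of length $1$ and $e_{1}-e_{2}=u$, and let $w_{ij}:=e_{i}-e_{j}$.
\end{proof}

\begin{lemma}
\label{angles}The following relations are definable:\newline
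(i) $\ip{u}{v}=c$, for each $c\in\{-\frac12,0,\frac12\}$;\newline
(ii) $u_{1},u_{2},u_{3},u_{4}$ are orthonormal and $p=\frac12(u_{1}+u_{2}+u_{3}+u_{4})$.
\end{lemma}

\begin{proof}
(i) We have $\ip{u}{v}=-\frac12$ if and only if $u+v+w=0$ for some unit vector $w$. Lemma \ref{negation} then gives the case $c=\frac12$. Next, we claim that $\ip{u}{v}=0$ if and only if there are unit vectors $p,q$ with
\begin{equation*}
u+p+q=0,\qquad\ip{p}{v}=\tfrac12,\qquad\ip{q}{v}=-\tfrac12.
\end{equation*}
These equations clearly imply $\ip{u}{v}=0$. For the converse, take a unit vector $e$ orthogonal to $u$ and $v$, and let $p:=-\frac12u+\frac12v+\frac{1}{\sqrt2}e$ and $q:=-\frac12u-\frac12v-\frac{1}{\sqrt2}e$.

(ii) Impose $\ip{u_{i}}{u_{j}}=0$ $(i\neq j)$ and $\ip{p}{u_{i}}=\frac12$ (all $i$). These conditions are necessary. They are also sufficient, since they give $\|p-\frac12\sum u_{i}\|^{2}=1-2+1=0$.
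\end{proof}

\begin{theorem}
\label{addition}The relation
\begin{equation}
\ip{u_{1}}{v_{1}}+\ip{u_{2}}{v_{2}}=\ip{u_{3}}{v_{3}}+\ip{u_{4}}{v_{4}} \label{sum}
\end{equation}
among eight arbitrary unit vectors is definable.
\end{theorem}

\begin{proof}
Call a family of pairs of vectors \textit{separated} if the spans of different pairs are orthogonal. This is a definable condition, by Lemma \ref{angles}(i). We proceed in three steps.

\textbf{Step 1}: \textit{The relation ``the four pairs $(u_{i},v_{i})$ are separated and satisfy (\ref{sum})'' is definable.} For separated pairs, Lemmas \ref{negation} and \ref{angles}(ii) allow us to introduce the unit vectors
\begin{equation*}
p:=\tfrac12(u_{1}+u_{2}+u_{3}+u_{4}),\qquad q:=\tfrac12(v_{1}+v_{2}-v_{3}-v_{4}).
\end{equation*}
All cross terms in $\ip{p}{q}$ vanish, so (\ref{sum}) is equivalent to $\ip{p}{q}=0$.

\textbf{Step 2}: \textit{The relation ``$(u,v)$ and $(u',v')$ are separated and $\ip{u}{v}=\ip{u'}{v'}$'' is definable.} Introduce variables $f,g,f',g'$ with $\ip{f}{g}=\ip{f'}{g'}=0$, and apply Step 1 to the pairs $(u,v)$, $(f,g)$, $(u',v')$, $(f',g')$. These conditions imply the relation. If the relation holds, they are met by any four orthonormal vectors orthogonal to $u,v,u',v'$. We then call $(u',v')$ a \textit{copy} of $(u,v)$.

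\textbf{Step 3}: Given arbitrary pairs $(u_{i},v_{i})$, introduce a copy $(u_{i}',v_{i}')$ of each, and apply Step 1 to the four copies. These conditions imply (\ref{sum}). Conversely, suppose that (\ref{sum}) holds. Since $\mathcal{H}$ is infinite-dimensional, there are four mutually orthogonal planes which are orthogonal to the eight given vectors. In the $i$-th plane choose unit vectors $u_{i}',v_{i}'$ with $\ip{u_{i}'}{v_{i}'}=\ip{u_{i}}{v_{i}}$. Then all the conditions are met.
\end{proof}

By a \textit{scalar} we mean a pair of variables $(u,v)$. Its \textit{value} is $\ip{u}{v}$, which can be any number in $[-1,1]$. A pair $(u,u)$ gives the constant $1$, and an orthogonal pair gives the constant $0$. Theorem \ref{addition} lets us impose any equation $x_{1}+x_{2}=x_{3}+x_{4}$ on the values of four scalars, using a fixed number of triples and placing no other restriction on their vectors. In particular, we can form the negative of a scalar (by $x+y=0+0$) and the average of two scalars (by $x+y=z+z$). Neither operation leaves the interval $[-1,1]$.

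\begin{lemma}
\label{affine}Let $c_{0},\dots,c_{m}$ be integers with $|c_{i}|<2^{b}$, where $b\geq1$, and let $2^{a}\geq m+1$. Then the relation
\begin{equation*}
x=2^{-a-b}(c_{0}+c_{1}z_{1}+\cdots+c_{m}z_{m})
\end{equation*}
among scalars is definable, using $O(2^{a}b)$ triples.
\end{lemma}

\begin{proof}
Let $z_{0}:=1$ and fix $i$. Write $|c_{i}|=\sum_{j<b}\epsilon_{j}2^{j}$ with $\epsilon_{j}\in\{0,1\}$, and let $y:=\pm z_{i}$, according to the sign of $c_{i}$. The averages $r_{0}:=0$, $r_{j+1}:=\frac12(r_{j}+\epsilon_{j}y)$ end with $r_{b}=2^{-b}c_{i}z_{i}$. Pad these $m+1$ scalars with zeros to a list of length $2^{a}$, and average the list along a binary tree.
\end{proof}

By a \textit{pencil} we mean a symmetric matrix $A(z)$ whose entries are affine functions of $z\in\mathbb{R}^{m}$ with integer coefficients.

\begin{theorem}
\label{universal}Let $A^{(1)},\dots,A^{(r)}$ be pencils, with $r\geq1$, and let
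\begin{equation*}
S:=\{z\in[-1,1]^{m}:A^{(1)}(z)\succeq0,\dots,A^{(r)}(z)\succeq0\}.
\end{equation*}
One can construct in polynomial time a triple system, with distinct variables $p_{1},q_{1},\dots,p_{m},q_{m}$, such that
\begin{equation*}
S=\{(\ip{p_{1}}{q_{1}},\dots,\ip{p_{m}}{q_{m}}):\text{ all solutions of the system}\}.
\end{equation*}
If the pencils have bounded order and bounded coefficients, and each involves a bounded number of the $z_{i}$, then the system has $O(m+r)$ variables and triples.
\end{theorem}

\begin{proof}
Let $z_{i}$ be the scalar $(p_{i},q_{i})$. It suffices to define the relation $A(z)\succeq0$ for one pencil $A$, of order $n$, involving $m'$ of the $z_{i}$. Take the least $b\geq1$ such that all coefficients of $A$ are less than $2^{b}$ in absolute value, and the least $a$ with $2^{a}\geq n(m'+1)$. By Lemma \ref{affine}, we can introduce scalars whose values are the entries of $B:=2^{-a-b}A(z)$. These entries are at most $1/n$ in absolute value, so $\|B\|\leq1$.

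Now introduce two orthonormal families $u_{1},\dots,u_{n}$ and $v_{1},\dots,v_{n}$, and impose
\begin{equation*}
\ip{u_{i}}{v_{j}}+B_{ij}=\delta_{ij}+0\qquad(1\leq i,j\leq n).
\end{equation*}
Such vectors exist if and only if their prescribed Gram matrix is positive semidefinite, and
\begin{equation*}
\begin{pmatrix}I&I-B\\ I-B&I\end{pmatrix}\succeq0\iff B\succeq0\text{ and }2I-B\succeq0\iff A(z)\succeq0.
\end{equation*}
The construction uses $O(n^{3}(m'+1)b)$ variables and triples, which gives both size estimates.
\end{proof}

\section{\label{complexity}The Complexity of the Exactness Problem}

In this section we prove the main result, show that it is optimal, and apply it to three other problems. Theorem \ref{universal} only reaches bounded sets, while the solutions of (\ref{sdf}) may all be very large. We need the following bound on their size.

\begin{lemma}
\label{ball}(\cite{PoKh}; cf. \cite{GrVo}) There is an absolute positive integer $c$ such that every feasible instance of (\ref{sdf}), of encoding length $L\geq2$, has a solution with $|y_{i}|\leq2^{2^{N}}$ for all $i$, where $N:=L^{c}$.
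\end{lemma}

To make use of this bound we impose, for $t_{0},\dots,t_{N}\in[-1,1]$, the conditions
\begin{equation}
2t_{0}-1\geq0,\qquad\begin{pmatrix}1&t_{j}\\ t_{j}&t_{j+1}\end{pmatrix}\succeq0\quad(0\leq j<N). \label{squares}
\end{equation}
This chain is a standard example, due to Khachiyan (cf. \cite{Ram}). It displays propagation in its simplest form: if $t_{N}$ vanished, the zero would travel back to $t_{0}$. More precisely, (\ref{squares}) implies $t_{N}\geq2^{-2^{N}}$, and equality is attained at $t_{j}=2^{-2^{j}}$.

\begin{theorem}
\label{main}Each of the following problems is equivalent to SDF under polynomial-time many-one reductions.\newline
(i) Given a graph $G$ and a rational number $q$, decide whether $\vartheta(G)\leq q$.\newline
(ii) For any fixed $k\geq3$: given a graph $G$ with $\alpha(G)=k$, decide whether $\vartheta(G)=k$.\newline
(iii) Given a graph $G$ with $\alpha(G)=3$ whose complement has maximum degree at most $4$, decide whether $\vartheta(G)=3$.\newline
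The same holds with $\vartheta'$ in place of $\vartheta$.
\end{theorem}

\begin{proof}
We saw in Section \ref{Int} that (i) is a special case of SDF, and (ii) is a special case of (i). By Lemma \ref{isolated}, adding $k-3$ isolated vertices reduces (iii) to (ii). It remains to reduce SDF to (iii).

Given an instance of (\ref{sdf}), take $N$ as in Lemma \ref{ball}. Let $S$ be the set of points $(z_{1},\dots,z_{m},t_{0},\dots,t_{N})$ in $[-1,1]^{m+N+1}$ which satisfy (\ref{squares}) and
\begin{equation*}
t_{N}A_{0}+z_{1}A_{1}+\cdots+z_{m}A_{m}\succeq0.
\end{equation*}
At a point of $S$ we have $t_{N}>0$, so $y:=z/t_{N}$ solves (\ref{sdf}). Conversely, if (\ref{sdf}) is feasible, take $y$ as in Lemma \ref{ball}; then $t_{j}:=2^{-2^{j}}$ and $z:=t_{N}y$ give a point of $S$. Thus (\ref{sdf}) is feasible if and only if $S\neq\emptyset$.

The description of $S$ has polynomial length. Apply Theorem \ref{universal} to it, then apply Theorem \ref{graph} to obtain a graph $H$, and let $G:=\overline{H}$. By Theorem \ref{graph}(i), $G$ is an instance of (iii). If $S\neq\emptyset$, then $H$ has a strict vector $3$-coloring, so $\vartheta(G)=\vartheta'(G)=3$. If $S=\emptyset$, then $H$ has no vector $3$-coloring, so $\vartheta(G)\geq\vartheta'(G)>3$.
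\end{proof}

In particular, the graphs with stability number $3$ and $\vartheta$-rank $0$ can be recognized in polynomial time if and only if SDF is in P. We now show that the numbers $3$ and $4$ in Theorem \ref{main} cannot be lowered, unless SDF is in P.

\begin{proposition}
\label{easy}(i) If $\alpha(G)\leq2$, then each of the equalities $\vartheta(G)=\alpha(G)$ and $\vartheta'(G)=\alpha(G)$ holds if and only if $\overline{G}$ is bipartite.\newline
(ii) If $\alpha(G)=3$ and $\overline{G}$ has maximum degree at most $3$, then $\vartheta(G)=\vartheta'(G)=3$.
\end{proposition}

\begin{proof}
(i) The case $\alpha(G)=1$ is trivial. For $t=2$, both versions of (\ref{theta}) ask for unit vectors which are opposite along every edge of $\overline{G}$. They exist if and only if $\overline{G}$ is bipartite.

(ii) By Brooks' Theorem (\cite{Bro}), a graph of maximum degree at most $3$ without a clique of size $4$ is $3$-colorable. Replacing the colors of $\overline{G}$ by three unit vectors with sum $0$, we obtain a strict vector $3$-coloring.
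\end{proof}

\begin{corollary}
Theorem \ref{main} is optimal, in the sense that lowering either the stability number or the degree bound gives a problem in P.
\end{corollary}

We next consider the positive semidefinite completion problem, studied from the complexity viewpoint in \cite{Lau}, and the relaxation of Max-Cut used in \cite{GoWi}. The latter is
\begin{equation*}
\operatorname{sdp}(H):=\max\sum_{uv\in E(H)}\tfrac12(1-\ip{u}{v}),
\end{equation*}
where the maximum is taken over all assignments of unit vectors.

\begin{corollary}
\label{others}Each of the following problems is equivalent to SDF.\newline
(i) Decide whether a partial symmetric matrix, with diagonal entries $1$ and all other specified entries $-\frac12$, has a positive semidefinite completion.\newline
(ii) Given an unweighted graph $H$, decide whether $\operatorname{sdp}(H)\geq\frac34|E(H)|$.
\end{corollary}

\begin{proof}
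Both are special cases of SDF. Problem (i) asks for a strict vector $3$-coloring of the graph of specified entries, so Theorem \ref{main} applies.

For (ii), the proof of Theorem \ref{main} reduces SDF to the solvability of a triple system. Replace each triple $(u,v,w)$ by a triple $(u',v',w')$ of new variables, together with three copies of the system (\ref{cocycle}) imposing $u'=-u$, $v'=-v$ and $w'=-w$. Solvability is unchanged. In the new system every triple has three distinct variables, and two triples share at most one variable. Let $H$ have a triangle on each triple. These triangles are edge-disjoint, and the triangle on $(u,v,w)$ contributes $\frac94-\frac14\|u+v+w\|^{2}$ to the sum defining $\operatorname{sdp}(H)$. Therefore $\operatorname{sdp}(H)\geq\frac34|E(H)|$ if and only if the system has a solution.
\end{proof}

The result also has a consequence for weighted shifts. For a commuting $n$-variable weighted shift $\mathbf{T}$, write $\gamma_{\mathbf{k}}:=\|\mathbf{T}^{\mathbf{k}}e_{\mathbf{0}}\|^{2}$ for its moments, and let $\varepsilon_{1},\dots,\varepsilon_{n}$ be the standard basis of $\mathbb{Z}^{n}$.

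\begin{corollary}
SDF reduces in polynomial time to the following problem: given $n$ and rational values for some of the moments of degree at most $2$, decide whether a hyponormal $n$-variable weighted shift has these moments. The same holds with ``subnormal'' in place of ``hyponormal.''
\end{corollary}

\begin{proof}
Take an $n\times n$ instance of Corollary \ref{others}(i). Prescribe $\gamma_{\varepsilon_{i}}:=1$ for all $i$, and $\gamma_{\varepsilon_{i}+\varepsilon_{j}}:=1+X_{ij}/(2n)$ for each specified entry $X_{ij}$. If $\mathbf{T}$ is hyponormal and has these moments, then the matrix with entries
\begin{equation*}
\ip{[T_{j}^{\ast},T_{i}]e_{\varepsilon_{j}}}{e_{\varepsilon_{i}}}=\gamma_{\varepsilon_{i}+\varepsilon_{j}}-1
\end{equation*}
is positive semidefinite, and $2n$ times this matrix is a completion. Conversely, let $X$ be a completion, and let $\sigma$ be uniformly distributed on $\{-1,1\}^{n}$. The random vector $(1,\dots,1)+(2n)^{-1/2}X^{1/2}\sigma$ has the prescribed moments. Its coordinates are at least $1-2^{-1/2}>0$, because the rows of $X^{1/2}$ have length $1$. Its distribution is therefore the Berger measure of a weighted shift (\cite{JeLu}), which is subnormal and hence hyponormal.
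\end{proof}

\section{\label{arith}Graphs with Stability Number Three}

In this section we use Theorem \ref{universal} to construct graphs with $\alpha(G)=3$ and extreme arithmetic behavior. No complexity assumption is involved. We first show that polynomially many digits of $\vartheta(G)$ do not suffice to compare it with $\alpha(G)$.

\begin{theorem}
\label{gap}There is a constant $C$ such that for every $N\geq1$ there is a graph $G_{N}$, with at most $CN$ vertices, for which
\begin{equation*}
3=\alpha(G_{N})<\vartheta'(G_{N})\leq\vartheta(G_{N})\leq3+2^{-2^{N}}.
\end{equation*}
\end{theorem}

\begin{proof}
Let $\varepsilon:=2^{-2^{N}}$. Apply Theorem \ref{universal} to the conditions (\ref{squares}) together with the two inequalities $\pm(2x-t_{N}+1)\geq0$, and then apply Theorem \ref{graph}. We obtain a graph $H$ with $O(N)$ vertices, and nonadjacent vertices $p,q$ which carry the scalar $x$. The least value of $\ip{p}{q}$ over the vector $3$-colorings of $H$ is $\frac12(\varepsilon-1)$. Add the edge $pq$ to $H$, and let $G_{N}$ be the complement of the resulting graph. Since $\frac12(\varepsilon-1)>-\frac12$, we have $\vartheta'(G_{N})>3$.

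Let $X$ be the Gram matrix of a vector $3$-coloring of $H$ which attains the least value. This coloring is strict. If $E_{pq}$ denotes the usual matrix unit, then
\begin{equation*}
P:=2X+\varepsilon(I-E_{pq}-E_{qp})
\end{equation*}
is positive semidefinite. Its diagonal entries are $2+\varepsilon$, and it equals $-1$ on $pq$ and on every edge of $H$. Hence $\vartheta(G_{N})\leq3+\varepsilon$. Finally, $H$ contains a triangle and $\vartheta(G_{N})<4$, so $\alpha(G_{N})=3$.
\end{proof}

By the Tarski--Seidenberg Theorem, $\vartheta(G)$ is always an algebraic number. The next result shows that the list of coefficients of its minimal polynomial can be exponentially longer than the graph.

\begin{corollary}
Let $f\in\mathbb{Z}[t]$ be an irreducible polynomial which vanishes at $\vartheta(G_{N})$. If $f$ has degree $D$ and coefficients of absolute value at most $2^{h}$, then $h+4D\geq2^{N}$.
\end{corollary}

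\begin{proof}
Since $f$ is irreducible and $\vartheta(G_{N})\neq3$, the integer $f(3)$ is nonzero. By the Mean Value Theorem,
\begin{equation*}
1\leq|f(3)|\leq2^{-2^{N}}\max_{[3,4]}|f'|\leq2^{-2^{N}}\,2^{h}D^{2}4^{D}\leq2^{h+4D-2^{N}}.\qedhere
\end{equation*}
\end{proof}

We now turn to graphs for which the bound is exact. For $\alpha(G)=3$, the Motzkin--Straus form of $G$ is
\begin{equation*}
F_{G}(x):=\sum_{i,j}M_{ij}x_{i}^{2}x_{j}^{2},
\end{equation*}
where $M_{ij}:=-1$ if $i\neq j$ are nonadjacent, and $M_{ij}:=2$ otherwise. It is a sum of squares of real polynomials if and only if $\vartheta'(G)=3$ (\cite{dKP}, \cite{LaVa}). Scheiderer \cite{Sche} found the first rational forms which are sums of squares over $\mathbb{R}$ but not over $\mathbb{Q}$. We shall see that the forms $F_{G}$ can require any given real algebraic number. The following lemma is a case of the familiar description of real roots by Hankel matrices (cf. \cite{LLR}).

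\begin{lemma}
\label{point}Let $\xi\in[-1,1]$ be algebraic of degree $D\geq2$. Then the single point $(\xi,\xi^{2},\dots,\xi^{D-1})$ is the set $S$ associated in Theorem \ref{universal} to a pair of pencils.
\end{lemma}

\begin{proof}
Let $f$ be the minimal polynomial of $\xi$. Choose a quadratic polynomial $g\in\mathbb{Z}[t]$ which is positive at $\xi$ and negative at the other real roots of $f$. Identify $z\in\mathbb{R}^{D-1}$ with the linear functional $\Lambda$ on $\mathbb{R}[t]/(f)$ given by $\Lambda(1)=1$ and $\Lambda(t^{j})=z_{j}$. After clearing denominators, the conditions
\begin{equation*}
\Lambda(h^{2})\geq0,\qquad\Lambda(gh^{2})\geq0\qquad(\text{all }h\in\mathbb{R}[t]/(f))
\end{equation*}
say that two pencils are positive semidefinite. Evaluation at $\xi$ satisfies them.

Conversely, $\mathbb{R}[t]/(f)$ is a product of copies of $\mathbb{R}$ and $\mathbb{C}$. Every element of a factor $\mathbb{C}$ is a square, so $\Lambda$ vanishes on that factor. If $e$ is the idempotent of a real root $\eta\neq\xi$, then $\Lambda(e)\geq0$ and $g(\eta)\Lambda(e)\geq0$, so $\Lambda(e)=0$. It follows that $\Lambda$ is evaluation at $\xi$.
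\end{proof}

\begin{theorem}
\label{field}For every irrational real algebraic number $\xi$ there is a graph $G$, with $\alpha(G)=\vartheta(G)=3$, such that $F_{G}$ is a sum of squares over $\mathbb{R}$, but is not a sum of squares over any subfield of $\mathbb{R}$ which does not contain $\xi$.
\end{theorem}

\begin{proof}
Dividing by an integer, we may assume that $|\xi|\leq1$. Lemma \ref{point} and Theorems \ref{universal} and \ref{graph} give a graph $G$ with $\alpha(G)=\vartheta(G)=3$, and vertices $p,q$ such that $\ip{p}{q}=\xi$ in every vector $3$-coloring of $\overline{G}$. In particular, $F_{G}$ is a sum of squares over $\mathbb{R}$.

Suppose that $F_{G}=\sum_{\ell}f_{\ell}^{2}$, where the $f_{\ell}$ have coefficients in a field $K\subseteq\mathbb{R}$. The $f_{\ell}$ are quadratic forms, say
\begin{equation*}
f_{\ell}=\sum_{i}a_{\ell i}x_{i}^{2}+\sum_{i<j}b_{\ell ij}x_{i}x_{j}.
\end{equation*}
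Put $a_{i}:=(a_{\ell i})_{\ell}$. Comparing the coefficients of $x_{i}^{4}$ and of $x_{i}^{2}x_{j}^{2}$, we get
\begin{equation*}
\|a_{i}\|^{2}=2,\qquad2\ip{a_{i}}{a_{j}}+\sum_{\ell}b_{\ell ij}^{2}=2M_{ij}.
\end{equation*}
Thus $\ip{a_{i}}{a_{j}}\leq-1$ on the edges of $\overline{G}$, and the vectors $a_{i}/\sqrt2$ form a vector $3$-coloring. Therefore $\xi=\frac12\ip{a_{p}}{a_{q}}\in K$, as desired.
\end{proof}

\begin{example}
(Illustration of Theorem \ref{field}) Consider the two conditions
\begin{equation*}
\begin{pmatrix}2&2z\\ 2z&1\end{pmatrix}\succeq0,\qquad\begin{pmatrix}2z&1\\ 1&z\end{pmatrix}\succeq0.
\end{equation*}
The first says that $2z^{2}\leq1$, and the second that $z>0$ and $2z^{2}\geq1$. Theorems \ref{universal} and \ref{graph} turn them into a graph $H$ of maximum degree $4$ which has vector $3$-colorings, in all of which two marked vertices receive vectors at an angle of $\pi/4$. For $G:=\overline{H}$ we have $\alpha(G)=\vartheta(G)=3$, and yet no rational matrix $P\succeq0$ satisfies (\ref{theta}) with $t=3$.
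\end{example}

\begin{thebibliography}{99}

\bibitem{BaVa} J. Baek and L. F. Vargas, Sum-of-squares certificates for copositive matrices via recursive identities: the de Klerk--Pasechnik conjecture and Hoffman--Pereira matrices, arXiv:2609.01010 (2026).

\bibitem{Bro} R. L. Brooks, On colouring the nodes of a network, \textit{Proc. Cambridge Philos. Soc.} 37 (1941), 194--197.

\bibitem{CuYo} R. E. Curto and J. Yoon, Propagation phenomena for hyponormal $2$-variable weighted shifts, arXiv:math/0610889 (2006).

\bibitem{dKP} E. de Klerk and D. V. Pasechnik, Approximation of the stability number of a graph via copositive programming, \textit{SIAM J. Optim.} 12 (2002), 875--892.

\bibitem{ELV} M. E.-Nagy, M. Laurent and A. Varvitsiotis, Complexity of the positive semidefinite matrix completion problem with a rank constraint, in \textit{Discrete Geometry and Optimization}, Fields Inst. Commun. 69 (2013), 105--120.

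\bibitem{GJS} M. R. Garey, D. S. Johnson and L. Stockmeyer, Some simplified NP-complete graph problems, \textit{Theoret. Comput. Sci.} 1 (1976), 237--267.

\bibitem{GoWi} M. X. Goemans and D. P. Williamson, Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming, \textit{J. ACM} 42 (1995), 1115--1145.

\bibitem{GrVo} D. Yu. Grigor'ev and N. N. Vorobjov, Solving systems of polynomial inequalities in subexponential time, \textit{J. Symbolic Comput.} 5 (1988), 37--64.

\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver, The ellipsoid method and its consequences in combinatorial optimization, \textit{Combinatorica} 1 (1981), 169--197.

\bibitem{JeLu} N. P. Jewell and A. R. Lubin, Commuting weighted shifts and analytic function theory in several variables, \textit{J. Operator Theory} 1 (1979), 207--223.

\bibitem{KMS} D. Karger, R. Motwani and M. Sudan, Approximate graph coloring by semidefinite programming, \textit{J. ACM} 45 (1998), 246--265.

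\bibitem{LLR} J. B. Lasserre, M. Laurent and P. Rostalski, Semidefinite characterization and computation of zero-dimensional real radical ideals, \textit{Found. Comput. Math.} 8 (2008), 607--647.

\bibitem{Lau} M. Laurent, Polynomial instances of the positive semidefinite and Euclidean distance matrix completion problems, \textit{SIAM J. Matrix Anal. Appl.} 22 (2000), 874--894.

\bibitem{LaVa} M. Laurent and L. F. Vargas, Exactness of Parrilo's conic approximations for copositive matrices and associated low order bounds for the stability number of a graph, \textit{Math. Oper. Res.} 48 (2023), 1017--1043; arXiv:2109.12876.

\bibitem{Lov} L. Lov\'asz, On the Shannon capacity of a graph, \textit{IEEE Trans. Inform. Theory} 25 (1979), 1--7.

\bibitem{Pee} R. Peeters, Orthogonal representations over finite fields and the chromatic number of graphs, \textit{Combinatorica} 16 (1996), 417--431.

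\bibitem{PoKh} L. Porkolab and L. Khachiyan, On the complexity of semidefinite programs, \textit{J. Global Optim.} 10 (1997), 351--365.

\bibitem{Ram} M. V. Ramana, An exact duality theory for semidefinite programming and its complexity implications, \textit{Math. Programming} 77 (1997), 129--162.

\bibitem{Sche} C. Scheiderer, Sums of squares of polynomials with rational coefficients, \textit{J. Eur. Math. Soc.} 18 (2016), 1495--1513.

\bibitem{Schr} A. Schrijver, A comparison of the Delsarte and Lov\'asz bounds, \textit{IEEE Trans. Inform. Theory} 25 (1979), 425--429.

\bibitem{Sta} J. Stampfli, Which weighted shifts are subnormal?, \textit{Pacific J. Math.} 17 (1966), 367--379.

\bibitem{TaVy} S. P. Tarasov and M. N. Vyalyi, Semidefinite programming and arithmetic circuit evaluation, \textit{Discrete Appl. Math.} 156 (2008), 2070--2078.

\end{thebibliography}

\end{document}
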